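\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb U}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tO}{\widetilde O}
\newcommand{\re}{\operatorname{Re}}

\title[The multiplicative inverse Littlewood problem]{The inverse Littlewood problem for multiplicative functions: one scale and no density hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

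\begin{abstract}
Let $\cN_f(x)$ be the $L^1$ norm of $\sum_{n\le x}f(n)e(n\alpha)$. Bazin and Klurman proved that a completely multiplicative $f:\N\to\U\cup\{0\}$, with support of positive density and with $\cN_f(x)\ll\log x$ for all $x$, has the form $\chi(n)n^{it}$. We dispense with the density hypothesis, with complete multiplicativity, and with the need for all $x$.

For every completely multiplicative $f:\N\to\U\cup\{0\}$, we show that $\cN_f(x)/\log x\to\infty$ unless $f(n)=\chi(n)n^{it}$ or $f$ is non-zero on at most two primes. We determine all multiplicative functions that attain the McGehee--Pigno--Smith lower bound up to a constant, and we find their $L^1$ norms asymptotically. These results come from an inverse theorem at a single scale, which is uniform in $f$, allows $\cN_f(x)$ to be any power of $\log x$, and has nearly optimal dependence on $\cN_f(x)$.
\end{abstract}

\maketitle

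\section{Introduction}

We write $\U$ for the unit circle and $e(u)=e^{2\pi iu}$. A trigonometric polynomial with $M$ non-zero coefficients, all of modulus at least $1$, has $L^1$ norm $\gg\log 2M$. This is the form in which McGehee, Pigno and Smith \cite{MPS} proved Littlewood's conjecture, which was also settled by Konyagin \cite{Konyagin}. The inverse problem \cite{Green} is to describe the polynomials that attain this bound up to a constant. For indicator functions of sets, the conjectured answer is a signed sum of boundedly many progressions, up to $o(M)$ elements. Bloom and Green \cite{BG} made partial progress, and Alsalem \cite{Alsalem} has very recently announced a proof; see also \cite{Simpler}. For complex coefficients there are further examples, such as $n^{it}$.

We study multiplicative coefficients. Put
\[
 S_f(x,\alpha)=\sum_{n\le x}f(n)e(n\alpha),\qquad
 \cN_f(x)=\int_0^1|S_f(x,\alpha)|\,d\alpha .
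\]
Pandey and Radziwi\l\l{} \cite{PRII} showed that if $|f|\le1$, $\sum_{n\le x}|f(n)|^2\gg x$ and $\cN_f(x)\le\Delta$, then $f$ is at bounded pretentious distance from some $\chi(n)n^{it}$ on the primes in $[\Delta^2,x]$. Starting from this, Bazin and Klurman obtained an exact description at the logarithmic level.

\begin{theorem}[Bazin--Klurman \cite{BK}]\label{thm:BK}
Suppose that $f:\N\to\U\cup\{0\}$ is completely multiplicative, that $\sum_{f(p)=0}1/p$ converges, and that $\cN_f(x)\ll\log x$ for every $x\ge3$. Then $f(n)=\chi(n)n^{it}$ for a Dirichlet character $\chi$ and a real $t$.
\end{theorem}

Their proof needs the density hypothesis in order to apply \cite{PRII}. It needs the bound at every scale in order to make $\chi$ and $t$ independent of $x$ and to find scales where the large primes behave well.

\subsection{Main results}

Our first theorem removes both requirements.

\begin{theorem}\label{thm:main}
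Let $f:\N\to\U\cup\{0\}$ be completely multiplicative. Then
\[
 \liminf_{x\to\infty}\frac{\cN_f(x)}{\log x}<\infty
\]
if and only if either $f(n)=\chi(n)n^{it}$ for a Dirichlet character $\chi$ and a real $t$, or $f(p)\ne0$ for at most two primes $p$. In both cases $\cN_f(x)\ll\log x$ for all $x\ge3$.
\end{theorem}

Next we drop complete multiplicativity and boundedness. Let $\cM$ be the class of all multiplicative $f:\N\to\C$ such that $|f(n)|\ge1$ whenever $f(n)\neq0$. This is the class to which the bound of \cite{MPS} applies, and it contains every multiplicative function with values in $\U\cup\{0\}$ or in $\Z$. With $\log_k$ denoting the $k$-fold logarithm, put
\[
 M_f(x)=\#\{n\le x:f(n)\ne0\},\qquad
 L=L(x)=\exp\bigl((\log_2x)^2(\log_3x)^3\bigr).
\]

\begin{theorem}\label{thm:class}
Let $f\in\cM$ have infinite support. The following are equivalent.
\begin{enumerate}
\item[(a)] $\cN_f(x)\ll\log 2M_f(x)$ for all $x\ge1$.
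\item[(b)] There is a sequence of $x\to\infty$ along which $\cN_f(x)\ll\log x$ and $M_f(x)>L(x)$.
\item[(c)] $f(n)=n^{it}(\chi*h)(n)$, where $t\in\R$, $\chi$ is a primitive Dirichlet character, and $h$ is a multiplicative function with $\sum_d|h(d)|<\infty$.
\end{enumerate}
If they hold and $\chi$ has conductor $m$, then
\begin{equation}\label{eq:limit}
 \lim_{x\to\infty}\frac{\cN_f(x)}{\log x}
 =\lambda(t)\sum_{q\ge1}\frac{\varphi(mq)}{q\sqrt m}
 \Bigl|\sum_{k\ge1}\frac{h(qk)\overline\chi(k)}k\Bigr|,
\end{equation}
where
\[
 \lambda(t)=\frac1{2\pi}\sum_\pm\int_0^1\Bigl||\Gamma(1+it)|e^{\pm\pi t/2}+e(\theta)\Bigr|\,d\theta .
\]
\end{theorem}

Both theorems are deduced from a statement about one value of $x$, in which $f$ may depend on $x$.

\begin{theorem}\label{thm:single}
For every $A\ge1$ there is $c=c(A)>0$ such that the following holds for $x\ge x_0(A)$. Let $2\le K\le(\log x)^A$, and let $f\in\cM$ satisfy
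\begin{equation}\label{eq:hyp}
 \cN_f(x)\le K\log x,\qquad M_f(x)>L(x).
\end{equation}
Then there are a primitive character $\chi$ of conductor $m$ and a number $s=\sigma+it$, with $|\sigma|\ll_A\log K/\log x$, such that the multiplicative function $h$ defined by $f(n)=n^s(\chi*h)(n)$ satisfies
\begin{equation}\label{eq:single1}
 \sqrt{m(1+|t|)}\sum_{d\le x^c}|h(d)|\ll_AK(\log K)^3
\end{equation}
and
\begin{equation}\label{eq:single2}
 \sum_{n\le x}\Bigl|f(n)-n^s\sum_{d\mid n,\ d\le x^c}h(d)\chi(n/d)\Bigr|^2\le x^{1-c/3}.
\end{equation}
\end{theorem}

For integer-valued functions the description is almost exact.

\begin{theorem}\label{thm:integer}
If $f$ in Theorem~\ref{thm:single} is integer-valued, then we may take $s=0$ and $\chi$ real, and
\begin{equation}\label{eq:int1}
 f(n)=\sum_{d\mid n,\ d\le x/L}h(d)\chi(n/d)
\end{equation}
for all but at most $L^2$ integers $n\le x$. Moreover,
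\begin{equation}\label{eq:int2}
 \sqrt m\sum_{d\le x/L}|h(d)|\log\frac xd\ll_AK(\log K)^3\log x.
\end{equation}
\end{theorem}

Conversely, the exponential sum formed with the right side of \eqref{eq:int1} has $L^1$ norm at most a constant times the left side of \eqref{eq:int2}. So \eqref{eq:int2} is sharp apart from the factor $(\log K)^3$.

When $f$ is the indicator function of a dense set and $K$ is bounded, the existence of some decomposition into $O_K(1)$ progressions, with $o(x)$ exceptions, is a case of the conjecture treated in \cite{Alsalem}, which we do not use. In that case Theorem~\ref{thm:integer} identifies the progressions and leaves only $L^2$ exceptions.

The threshold $L$ cannot be lowered to $o((\log x)^2)$, as we explain in Section~\ref{sec:sharp}. We have not been able to decide whether a power of $\log x$ suffices. We also make no claim about the range where $\cN_f(x)$ is a power of $x$, which is the subject of the second main theorem of \cite{BK}.

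\subsection{Notation}

For finitely supported $a:\Z\to\C$ let $\widehat a(\alpha)=\sum_na(n)e(n\alpha)$. We use the following facts freely. First,
\begin{equation}\label{eq:basic}
 \max_n|a(n)|\le\|\widehat a\|_1,\qquad
 \sum_n|a(n)|^2\le\|\widehat a\|_1\|\widehat a\|_\infty .
\end{equation}
Restricting $a$ to a residue class does not increase $\|\widehat a\|_1$. Restricting it to a progression of length $N$ increases $\|\widehat a\|_1$ by a factor $O(\log2N)$ at most, and identifying this progression with $\{1,\dots,N\}$ does not change the norm. If $\chi$ is primitive of conductor $m$, expanding it in additive characters gives $\cN_\chi(y)\ll\sqrt m\log2y$. Hence
\begin{equation}\label{eq:upper}
 \cN_{\chi*h}(y)\ll\sqrt m\sum_{d\le y}|h(d)|\log(2y/d).
\end{equation}

The letters $p$ and $\ell$ denote primes, $\varpi$ denotes a prime power, $\tau$ is the divisor function, and $\|\theta\|$ is the distance from $\theta$ to $\Z$. We put $\rho(d)=(\varphi(d)/d)^2$. We shall use Ingham's theorem \cite{Ingham} that $[z,z+z^{2/3}]$ contains $\gg z^{2/3}/\log z$ primes for large $z$.

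\subsection{Outline of the proofs}

We start from an $L^1$ form of Elliott's inequality, a tool which Bazin and Klurman \cite[Section 5]{BK} introduced for their second theorem. It says that the mean value $u(y)$ of a suitable twist $g$ of $f$ satisfies $u(y)\approx g(p)u(y/p)$ for most $p$, with a power saving. Comparing this relation at two nearby values of $y$ eliminates $g(p)$ and forces $u(y)$ to be a power of $y$. This gives $\chi$ and $s$ from a single scale (Section~\ref{sec:char}), without \cite{PRII} or Hal\'asz's theorem.

In Section~\ref{sec:arcs} we show that each $d$ contributes about $|h(d)|\log x$ to the $L^1$ norm, and that these contributions add up. As in \cite[Section 4]{BK}, the logarithm comes from long arcs around rationals. Here the denominators can be nearly as large as $x$, so the arcs may overlap.

Section~\ref{sec:sparse} removes the density hypothesis. A sparse sequence with small $L^1$ norm is dense in many progressions. Elliott's inequality on these progressions shows that its support contains many multiples of most small primes, and a multiplicative function with this property cannot be sparse. Theorem~\ref{thm:single} follows in Section~\ref{sec:single}. In Section~\ref{sec:integer} we apply the same idea to the error in \eqref{eq:int1} and prove Theorem~\ref{thm:integer} by induction on the scale. Theorems~\ref{thm:main} and~\ref{thm:class} are deduced in Section~\ref{sec:end}.

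\section{Finding the character at a single scale}\label{sec:char}

The following is an unweighted variant of the Elliott inequality of \cite{BK}. Bounding values at well-spaced points by the $L^1$ norm goes back at least to Vaughan \cite{Vaughan}; see also \cite{PRI}.

\begin{lemma}\label{lem:elliott}
Let $a:\N\to\C$ be finitely supported and let $N\ge2$. If the points $\alpha_i$ are $1/N$-separated modulo $1$ and $y_i\le N$, then
\begin{equation}\label{eq:sieve}
 \sum_i|S_a(y_i,\alpha_i)|\ll\|\widehat a\|_1N\log N.
\end{equation}
For any real $\alpha$ and any integers $b_p$,
\begin{equation}\label{eq:elliott}
 \sum_{p\le\sqrt N}\Bigl|S_a(N,\alpha)-p\sum_{\substack{n\le N\\ n\equiv b_p\,(p)}}a(n)e(n\alpha)\Bigr|\ll\|\widehat a\|_1N\log N.
\end{equation}
\end{lemma}

\begin{proof}
Convolution with a Dirichlet kernel gives
\[
 |S_a(y_i,\alpha_i)|\le\int_0^1|\widehat a(\beta)|\min(N,\|\alpha_i-\beta\|^{-1})\,d\beta .
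\]
The minima add up to $O(N\log N)$, which proves \eqref{eq:sieve}. The summand in \eqref{eq:elliott} is at most $\sum_{1\le j<p}|S_a(N,\alpha+j/p)|$, and the points $\alpha+j/p$ are $1/N$-separated.
\end{proof}

\begin{proposition}\label{prop:char}
There is an absolute constant $C$ with the following property. Let $x$ be large, let $\Delta\ge\log x$, and let $f:\N\to\C$ be multiplicative with
\[
 \cN_f(x)\le\Delta,\qquad\sum_{n\le x}|f(n)|^2\ge x/\Delta .
\]
Then there are a primitive character $\chi$ of conductor $m$ and $s\in\C$ such that
\begin{equation}\label{eq:char}
 m+|s|+x^{|\re s|}+\sum_{p\le x^{1/40}}|f(p)-\chi(p)p^s|\le\Delta^C .
\end{equation}
\end{proposition}

\begin{proof}
In this proof $U\lesssim V$ and $U=\tO(V)$ mean that $|U|\le\Delta^{O(1)}V$. By \eqref{eq:basic}, $|f(n)|\le\Delta$ for $n\le x$. We may assume that $\Delta\le x^{\varepsilon}$ for a small absolute $\varepsilon>0$, since otherwise $\chi=1$ and $s=0$ will do. We have $f(pk)=f(p)f(k)$ unless $p\mid k$, so \eqref{eq:elliott} gives
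\begin{equation}\label{eq:mult-elliott}
 \sum_{p\le\sqrt y}\bigl|S_f(y,\alpha)-pf(p)S_f(y/p,p\alpha)\bigr|\lesssim y\qquad(2\le y\le x).
\end{equation}

\emph{Step 1: a large twisted mean.}
By \eqref{eq:basic} there is $\alpha$ with $|S_f(x,\alpha)|\ge x/\Delta^2$. Let $P=\Delta^{C_1}$ with $C_1$ a large constant. By \eqref{eq:mult-elliott}, at least half of the primes $p\in(P,2P]$ satisfy $|S_f(x/p,p\alpha)|\ge x/(4\Delta^3P)$. If the corresponding points $p\alpha$ were $P/x$-separated, then \eqref{eq:sieve} with $N=x/P$ would give $x/(\Delta^3\log P)\ll\Delta^2x/P$, which is false. Hence $\|q\alpha\|\le P/x$ for some $1\le q\le P$. Partial summation now gives $|S_f(y,a/q)|\gtrsim x$ for some $y\le x$ and some integer $a$.

Write $n=dk$ with $d\mid q^\infty$ and $(k,q)=1$. On the reduced residues, $k\mapsto e(adk/q)$ is a linear combination of the characters modulo $q$ with coefficients of modulus at most $1$. Let $T$ be the maximum of $|S_{f\overline\psi}(z,0)|$ over $z\le x$ and $\psi\bmod q$. Then
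\[
 x\lesssim\sum_{d\mid q^\infty}\min(T,\Delta x/d)
 \le(T\Delta x)^{1/2}\prod_{p\mid q}(1-p^{-1/2})^{-1}\ll q(T\Delta x)^{1/2},
\]
so $T\gtrsim x$. Thus there are a character $\psi\bmod q$ and a number $y_0\le x$ such that, with
\[
 g=f\overline\psi,\qquad u(y)=\frac1y\sum_{n\le y}g(n),
\]
we have $y_0\gtrsim x$ and $|u(y_0)|\gtrsim1$.

\emph{Step 2: the mean is a power of $y$.}
We have $|u(y)|\le\Delta$ for $y\le x$, and
\begin{equation}\label{eq:lip}
 |u(y')-u(y)|\lesssim y'/y-1+x^{-1/2}\qquad(x^{1/2}\le y\le y'\le x).
\end{equation}
Since $\cN_g(x)\le q\Delta$, the bound \eqref{eq:mult-elliott} also holds for $g$. At $\alpha=0$ it reads
\begin{equation}\label{eq:u}
 \sum_{p\le\sqrt y}|u(y)-g(p)u(y/p)|\lesssim1 .
\end{equation}
Put $\delta=x^{-1/36}$ and $\theta=e^{-\delta}$. By \eqref{eq:lip}, $u(\theta y_0)/u(y_0)=1+\tO(\delta)$. We can therefore write this ratio as $\theta^s$ with $|s|\lesssim1$.

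Let $x^{1/6}\le z\le x^{1/3}$. By \eqref{eq:u} and Ingham's theorem, there is a prime $p\in[z,z+z^{2/3}]$ with $u(y)=g(p)u(y/p)+\tO(z^{-2/3})$ for both $y=y_0$ and $y=\theta y_0$. As $z^{-1/3}\le\delta^2$, it follows from \eqref{eq:lip} that
\[
 u(y)=g(p)u(y/z)+\tO(\delta^2)\qquad(y=y_0,\ \theta y_0).
\]
The left sides are $\gtrsim1$ in modulus, and $|g(p)|\le\Delta$. Therefore
\begin{equation}\label{eq:ratio}
 |u(y_0/z)|\gtrsim1,\qquad\frac{u(\theta y_0/z)}{u(y_0/z)}=\theta^s\bigl(1+\tO(\delta^2)\bigr).
\end{equation}
Put $y_1=y_0x^{-1/6}$, and let $1\le v\le x^{1/6}$. Multiply the ratios \eqref{eq:ratio} for $z=x^{1/6}\theta^{-j}$, $0\le j<\lfloor\delta^{-1}\log v\rfloor$, and use \eqref{eq:lip} for the last incomplete step. This gives
\[
 u(y_1/v)=v^{-s}u(y_1)\bigl(1+\tO(\delta)\bigr).
\]
Taking $v=x^{1/6}$ shows that $x^{|\re s|}\lesssim1$. Taking $v=p\le x^{1/40}$ and using \eqref{eq:u} at $y_1$ shows that
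\[
 \sum_{p\le x^{1/40}}|1-g(p)p^{-s}|\lesssim1+\delta x^{1/40}\lesssim1.
\]
Now let $\chi$ be the primitive character inducing $\psi$. The primes dividing $q$ contribute $\tO(1)$ to \eqref{eq:char}, and the proposition follows.
\end{proof}

\section{Separating the major arcs}\label{sec:arcs}

Let $\chi$ be a primitive character of conductor $m$. Let $X\ge2$, let $h$ be any arithmetic function supported on $[1,X]$, and let $w:\R\to\C$ vanish outside $[1,X]$ and have total variation at most $V$. Put $B=\sum_d|h(d)|$ and
\[
 G(\alpha)=\sum_n(\chi*h)(n)w(n)e(n\alpha),\quad
 W(\beta)=\int_\R w(u)e(u\beta)\,du,\quad I(b)=\int_{-b}^b|W(\beta)|\,d\beta .
\]

\begin{proposition}\label{prop:arcs}
Let $0<\eta\le1/4$, let $J\ge1$, and let $\cD$ be a set of positive integers not exceeding $X/(mJ)$. There is a set $E\subset\R/\Z$ of measure at most $2\eta J|\cD|$ such that
\begin{multline}\label{eq:arcs}
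 \frac{\varphi(m)}{\sqrt m}\sum_{d\in\cD}\rho(d)\,I\Bigl(\frac\eta{mdJ}\Bigr)
 \Bigl(|h(d)|-\sum_{j>J}\frac{\tau(j)|h(dj)|}j\Bigr)_+\\
 \ll\int_E|G(\alpha)|\,d\alpha+\eta mVB(J|\cD|)^2\log X .
\end{multline}
The implied constant is absolute.
\end{proposition}

\begin{proof}
Put $\kappa(\theta)=\min(X,\|\theta\|^{-1})$ and
\[
 E_r=\{a/r+\beta:(a,r)=1,\ |\beta|\le\eta/r\}\subset\R/\Z .
\]
This set is a union of disjoint arcs, of total measure at most $2\eta$. We claim that, for positive integers $n$ and $r\le X$,
\begin{equation}\label{eq:claim}
 \int_{E_r}\kappa(n\alpha)\,d\alpha\ll\eta\log X
 \qquad\text{unless $r\mid n$ and $n/r\le1/(2\eta)$}.
\end{equation}
Write $n/r=n'/r'$ in lowest terms. Each residue $j\equiv n'a\pmod{r'}$ arises from at most $r/r'$ values of $a$, and $j\not\equiv0$ if $r'>1$. So the integral is at most
\[
 \frac1{r'}\sum_j\int_{-\eta}^\eta\kappa\Bigl(\frac{j+n'\theta}{r'}\Bigr)\,d\theta .
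\]
If $n'\eta\le1/2$, then $r'>1$ by assumption, and the integrand is at most $2\|j/r'\|^{-1}$. This gives \eqref{eq:claim}. If $n'\eta>1/2$, then the intervals traced out by $(j+n'\theta)/r'$ cover the circle at most $4n'\eta$ times. The expression is then at most $4\eta\int_0^1\kappa\ll\eta\log X$. This proves the claim.

Let $\cQ=\{dk:d\in\cD,\ k\le J\}$ and fix $q\in\cQ$. We have $G=\sum_dh(d)G_d$, where $G_d(\alpha)=\sum_k\chi(k)w(dk)e(dk\alpha)$. Splitting $k$ into classes modulo $m$ and summing by parts gives $G_d(\alpha)\ll mV\kappa(md\alpha)$. By \eqref{eq:claim},
\[
 \int_{E_{mq}}|G_d|\ll\eta mV\log X\qquad\text{unless $d=qj$ with $j\le1/(2\eta)$}.
\]
In the excluded case, let $\alpha=a/(mq)+\beta\in E_{mq}$, so that $|md\beta|\le1/2$. For $|\theta|\le1/2$, the sum and the integral of $e(u\theta)$ over any interval differ by $O(1)$. Hence the sum of $w(dk)e(dk\beta)$ over any class of $k$ modulo $m$ equals $W(\beta)/(md)+O(V)$. Writing $\mathfrak g$ for the Gauss sum of $\chi$, we obtain
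\[
 G_{qj}(\alpha)=\frac{\mathfrak g\,\overline\chi(aj)}{mqj}W(\beta)+O(mV).
\]
Since $W(\beta)\ll V\min(X,|\beta|^{-1})$, for $j>1/(2\eta)$ the first term on the right has $L^1$ norm $O(\eta mV\log X)$ on $E_{mq}$. Define
\[
 H(q)=\sum_j\frac{h(qj)\overline\chi(j)}j,\qquad
 \Phi_q\Bigl(\frac a{mq}+\beta\Bigr)=\frac{\mathfrak g\,\overline\chi(a)H(q)}{mq}W(\beta)\quad\text{on }E_{mq}.
\]
Summing over $d$, we have shown that $\int_{E_{mq}}|G-\Phi_q|\ll\eta mVB\log X$.

We also have $\Phi_q(\alpha)\ll mVB\kappa(mq\alpha)$. If $q'\in\cQ$ and $q'>q$, then $mq'\nmid mq$, so \eqref{eq:claim} shows that the integral of $|\Phi_q|$ over $E_{mq}\cap E_{mq'}$ is $O(\eta mVB\log X)$. The sets $E_{mq}\setminus\bigcup_{q'\in\cQ,\,q'>q}E_{mq'}$ partition $E=\bigcup_{q\in\cQ}E_{mq}$. Therefore
\begin{equation}\label{eq:H}
 \sum_{q\in\cQ}\frac{\varphi(mq)}{q\sqrt m}|H(q)|\,I\Bigl(\frac\eta{mq}\Bigr)
 \le\int_E|G|+O(\eta mVB|\cQ|^2\log X).
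\end{equation}

Finally, M\"obius inversion gives $h(d)=\sum_k\mu(k)\overline\chi(k)H(dk)/k$. So the last factor on the left of \eqref{eq:arcs} is at most $\sum_{k\le J}\mu^2(k)|H(dk)|/k$. We collect the terms with $dk=q$ and use
\[
 \sum_{k\mid q}\frac{\mu^2(k)\rho(q/k)}k\le\prod_{p\mid q}\Bigl(1-\frac1p+\frac1{p^2}\Bigr)\ll\frac{\varphi(q)}q .
\]
Since $I$ is increasing and $\varphi(m)\varphi(q)\le\varphi(mq)$, the result follows from \eqref{eq:H}.
\end{proof}

\section{Sparse supports}\label{sec:sparse}

\subsection{Long progressions}

A convex progression of dimension $d$ is the image of $\mathcal K\cap\Z^d$ under a homomorphism $\Z^d\to\Z$, where $\mathcal K\subset\R^d$ is a symmetric convex body.

\begin{theorem}[Raghavan \cite{Raghavan}]\label{thm:freiman}
Let $S\subset\Z$ be finite, with $|S+S|\le K|S|$ and $K\ge3$. For some $D\ll\log(3K)\log_2(3K)$, the set $S$ is covered by at most $e^D$ translates of a convex progression of dimension at most $D$ and size at most $e^D|S|$.
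\end{theorem}

The strength of this theorem affects only the size of $L$. The earlier bounds in \cite{Sanders} would give $L=\exp((\log_2x)^{O(1)})$, which is enough for Theorem~\ref{thm:main}. The passage from a small $L^1$ norm to a dense progression, through the theorems of Balog--Szemer\'edi--Gowers and Freiman, also appears in \cite{BG}.

\begin{lemma}\label{lem:AP}
Let $\Delta$ be large and put $\Lambda=\exp(C_0\log\Delta\log_2\Delta)$, where $C_0$ is a large absolute constant. Let $a$ have finite support $S$, with $|a|\ge1$ on $S$ and $\|\widehat a\|_1\le\Delta$. Let $N\ge\Lambda^2$ be an integer with $N^{\log\Lambda}\le|S|$. Then there are at least $|S|/(\Lambda N)$ disjoint progressions of length $N$, all with the same difference, each containing at least $N/\Lambda$ elements of $S$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $|S|^3\le\|\widehat a\|_2^6\le\Delta^2\|\widehat a\|_4^4$. Since $|a|\le\Delta$, the set $S$ contains at least $|S|^3/\Delta^6$ additive quadruples. By the Balog--Szemer\'edi--Gowers theorem \cite[Theorem 2.31]{TV}, it has a subset of size $\Delta^{-O(1)}|S|$ with doubling $\Delta^{O(1)}$. Put $D=\frac1{10}\log\Lambda$. Theorem~\ref{thm:freiman} gives a convex progression $P$ of dimension $d\le D$, an integer $b$, and a set $S'\subset S\cap(b+P)$ with
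\[
 e^{-D}|S|\le|S'|\le|P|\le e^D|S| .
\]

We use the norm on $\R^d$ whose unit ball is the body $\mathcal K$ defining $P$. By comparing volumes, a subset of $R\mathcal K$ whose points are more than $\varepsilon$ apart has at most $(2R/\varepsilon+1)^D$ elements. Applied to a maximal such subset of $2\mathcal K\cap\Z^d$ with $\varepsilon=1$, this gives $|P+P|\le5^D|P|$. Also $|P|>(2N+1)^D$, so two distinct elements of $P$ have preimages within distance $1/N$. Their difference $v\ge1$ satisfies $jv\in P$ for all $|j|\le N$.

Partition $\Z$ into progressions of length $N$ and difference $v$. Those which meet $S'$ lie in $b+P+P$, so there are at most $(5e)^D|S|/N$ of them. Those which contain fewer than $N/\Lambda$ elements of $S$ therefore cover at most half of $S'$. At least $|S'|/(2N)\ge|S|/(\Lambda N)$ others remain.
\end{proof}

\subsection{Divisibility by small primes}

From now on put
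\[
 Q=\exp\bigl(\log_2x\,(\log_3x)^{5/4}\bigr),\qquad
 L_0=\exp\bigl((\log_2x)^2(\log_3x)^{5/2}\bigr).
\]
Thus $\log x=Q^{o(1)}$ and $L_0=L^{o(1)}$.

\begin{lemma}\label{lem:div}
Fix $A\ge1$ and let $x$ be large. Let $a$ have support $S\subset[1,x]$, with $|a|\ge1$ on $S$, $\|\widehat a\|_1\le(\log x)^A$ and $|S|>L_0$. Then at least half of the primes $\ell\in(Q,2Q]$ satisfy
\[
 \#\{n\in S:\ell\,\|\,n\}\ge|S|\ell^{-5/4}.
\]
\end{lemma}

\begin{proof}
Take $\Delta=(\log x)^A$ and $N=\lceil Q^3\rceil$. Then $\Lambda=Q^{o(1)}$ and $N^{\log\Lambda}\le L_0$, so Lemma~\ref{lem:AP} applies. Let $\{b+vj:1\le j\le N\}$ be one of the resulting progressions. It contains two elements of $S$, so $v\le x$, and $v$ has $Q^{o(1)}$ prime factors.

Put $a_1(j)=a(b+vj)\1_{[1,N]}(j)$. Then $\|\widehat{a_1}\|_1\le Q^{o(1)}$, and \eqref{eq:basic} gives an $\alpha$ with $|\widehat{a_1}(\alpha)|\ge NQ^{-o(1)}$. By \eqref{eq:elliott}, all but $Q^{o(1)}$ of the primes $\ell\in(Q,2Q]$ satisfy $\ell\nmid v$ and
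\[
 \Bigl|\sum_{\ell\mid b+vj}a_1(j)e(j\alpha)\Bigr|\ge\frac{|\widehat{a_1}(\alpha)|}{2\ell}.
\]
For such $\ell$, at most $2N/Q^2$ terms of the progression are divisible by $\ell^2$. As $|a|\le\Delta$, the progression contains at least $NQ^{-1-o(1)}$ elements $n\in S$ with $\ell\,\|\,n$.

By averaging, at least half of the primes in $(Q,2Q]$ have this property for at least half of the progressions. Each of them exactly divides at least $|S|Q^{-1-o(1)}$ elements of $S$.
\end{proof}

\begin{corollary}\label{cor:dense}
Under the hypotheses of Theorem~\ref{thm:single}, we have $M_f(x)\gg x/(\log x)^{40}$.
\end{corollary}

\begin{proof}
If $\ell\,\|\,n$ and $f(n)\ne0$, then $f(\ell)\ne0$. So Lemma~\ref{lem:div} gives $R=Q^{1-o(1)}$ primes $\ell\le2Q$ with $f(\ell)\neq0$. Taking products of $k=\lfloor\log x/\log2Q\rfloor$ distinct such primes, we find
\[
 M_f(x)\ge\binom Rk\ge(R/k)^k=x^{1-o(1)}.
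\]
Hence Proposition~\ref{prop:char} applies with some $\Delta=x^{o(1)}$. It shows that $f(p)\ne0$ for all but $x^{o(1)}$ primes $p\le x^{1/40}$. Now take products of $40$ distinct such primes.
\end{proof}

\subsection{Very thin supports}

For a fixed function $f$, the next two lemmas supply the condition $M_f(x)>L(x)$. The first uses martingales indexed by $p$-adic valuations. This device comes from work on the sum-product problem by Hanson, Rudnev, Shkredov and Zhelezov \cite{HRSZ}, following Chang \cite{Chang}.

\begin{lemma}\label{lem:three}
Let $f:\N\to\U\cup\{0\}$ be completely multiplicative and non-zero on three distinct primes $p_1,p_2,p_3$. Then
\[
 \cN_f(x)\gg_{p_1,p_2,p_3}\Bigl(\frac{\log x}{\log3M_f(x)}\Bigr)^{3/2}.
\]
\end{lemma}

\begin{proof}
Ricard and Xu \cite[Theorem 1]{RX} proved that, for $1<u\le2$ and any conditional expectation $\mathbb E$,
\[
 \|F\|_u^2\ge\|\mathbb EF\|_u^2+(u-1)\|F-\mathbb EF\|_u^2 .
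\]
Keeping only the frequencies divisible by $p^j$ is a conditional expectation on $\R/\Z$. Iterating over $j$ gives $\|F\|_u^2\ge(u-1)\sum_{j\ge0}\|F^{(j)}\|_u^2$, where $F^{(j)}$ is the part of $F$ whose frequencies satisfy $p^j\,\|\,n$.

Apply this to $F=S_f(x,\cdot)$ with $p_1,p_2,p_3$ in turn. We get $\gg(\log x)^3$ pieces that have a coefficient of modulus $1$, so $\|F\|_u^2\gg((u-1)\log x)^3$. Now take $u=1+1/\log3M_f(x)$. Then $\|F\|_u\le\|F\|_u^u\le M_f(x)^{u-1}\|F\|_1\le e\,\cN_f(x)$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $f\in\cM$ have infinite support and satisfy $\cN_f(x)\ll\log2M_f(x)$ for all $x\ge1$. Then $M_f(x)>L(x)$ for arbitrarily large $x$.
\end{lemma}

\begin{proof}
Write $M=M_f(x)$. Let $\Pi$ be the set of primes dividing some $n\le x$ with $f(n)\ne0$, and let $R=R(x)=|\Pi|$. We first show that, for all large $x$,
\begin{equation}\label{eq:R}
 R(x)>3(\log M_f(x))^2 .
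\end{equation}
Suppose not, and apply Lemma~\ref{lem:AP} with $\Delta=(\log M)^2$ and $N=\lceil\exp((\log M)^{2/3})\rceil$. We obtain a progression of length $N$ with $N^{1-o(1)}$ positive terms composed of primes in $\Pi$. After we divide by the common factor of its terms, any integer $d$ divides at most $N/d+1$ of them.

At most $(2R+1)\sqrt N$ of the terms in question are at most $\sqrt N$ or have a prime factor above $\sqrt N$. Each of the others has a divisor in $(\sqrt N,N]$ composed of primes in $\Pi$. By Rankin's trick their number is at most
\[
 2N^{7/8}\prod_{p\in\Pi}(1-p^{-3/4})^{-1}\le N^{7/8}\exp\bigl(O(R^{1/4})\bigr)=N^{7/8+o(1)}.
\]
This contradiction proves \eqref{eq:R}.

Every $p\in\Pi$ has a power $\varpi\le x$ with $f(\varpi)\ne0$. Hence $M_f(x^{R(x)})\ge2^{R(x)}$. Starting from a large $y_0$, define $R_k=R(y_k)$ and $y_{k+1}=y_k^{R_k}$. By \eqref{eq:R} we have $R_{k+1}\ge R_k^2$, and so $R_0\cdots R_{k-1}\le R_k$. It follows that $\log y_{k+1}\le R_k^2\log y_0$. Therefore $\log M_f(y_{k+1})\gg R_k\gg\sqrt{\log y_{k+1}}$, which is more than enough.
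\end{proof}

\section{Proof of Theorem \ref{thm:single}}\label{sec:single}

In this section and the next, constants may depend on $A$, and $U\lesssim V$ or $U=\tO(V)$ means that $|U|\le(\log x)^{O_A(1)}V$. Put $Y=x^{1/40}$. By Corollary~\ref{cor:dense} we may apply Proposition~\ref{prop:char} with $\Delta=(\log x)^{A+41}$. It gives $\chi$ and $s=\sigma+it$ with
\begin{equation}\label{eq:start}
 m+|s|+x^{|\sigma|}+\sum_{p\le Y}|f(p)-\chi(p)p^s|\lesssim1 .
\end{equation}
We prove the conclusions of the theorem for any pair $(\chi,s)$ satisfying \eqref{eq:start}. Write $B(y)=\sum_{d\le y}|h(d)|$.

\subsection*{Step 1: a crude bound}
The function $h$ is the convolution of $f(n)n^{-s}$ with $\mu\chi$. So for some $D=(\log x)^{O_A(1)}$ we have $\sum_{p\le Y}|h(p)|\le D$, and $|h(n)|\le D\tau(n)$ for $n\le x$. Choose $\gamma=\gamma(A)\in(0,1/4]$ with $D^{2\gamma}\le\sqrt{\log x}$.

Factor $d\le Y$ into pairwise coprime parts $d_1d_2d_3$, where $d_1$ collects the primes up to $D^2$, $d_2$ is squarefull and $d_3$ is squarefree. We have $|h(d_1d_2)|\le x^{o(1)}$ and $\sum d_2^{-3/4}\ll1$. Therefore
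\begin{equation}\label{eq:crude}
 \sum_{d\le Y}\frac{|h(d)|}{d^{1-\gamma}}
 \le x^{o(1)}\prod_{p\le D^2}(1-p^{\gamma-1})^{-1}\prod_{D^2<p\le Y}\Bigl(1+\frac{|h(p)|}{D}\Bigr)\le x^{o(1)} .
\end{equation}
In particular $B(Y)\le Y^{1-\gamma+o(1)}$.

\subsection*{Step 2: the major arcs}
Apply Proposition~\ref{prop:arcs} to $h\1_{[1,Y]}$, with $X=Y$ and
\begin{gather*}
 w(u)=u^se^{-u/Y_0}\1_{[1,Y]}(u),\qquad Y_0=Y/(\log x)^2,\\
 \eta=Y^{\gamma/2-1},\qquad J=Y^{\gamma/10},\qquad Z=J^{\gamma/3}=:x^c,\qquad\cD=\{d:d\le Z\}.
\end{gather*}
Up to a negligible tail, $G$ is the convolution of $S_f(x,\cdot)$ with a Poisson kernel, so $\|G\|_1\le K\log x+1$. Since $V\lesssim1$, the last term of \eqref{eq:arcs} is at most $\eta Y^{1-\gamma+o(1)}J^4=o(1)$. By \eqref{eq:crude}, the sums over $j>J$ in \eqref{eq:arcs} add up to at most $x^{o(1)}Z^2J^{-\gamma}=o(1)$. Also $\eta/(mZJ)\ge Y^{\gamma/4-1}$. As $h(1)=1$, we conclude that
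\begin{equation}\label{eq:K1}
 \frac{\varphi(m)}{\sqrt m}\,I(Y^{\gamma/4-1})\,K_1\ll K\log x,\qquad\text{where }K_1=\sum_{d\le Z}\rho(d)|h(d)|\ge1.
\end{equation}

With $z=1/Y_0-2\pi i\beta$ we have $W(\beta)=\Gamma(1+s)z^{-1-s}+O(1)$. Suppose that $Y^{\gamma/8-1}\le|\beta|\le Y^{\gamma/4-1}$ and $t\beta\le0$. Then $|z|\asymp|\beta|$ and $t\arg z=\pi|t|/2+o(1)$. By \eqref{eq:start} we have $(1+|t|)^\sigma\asymp1$, so Stirling's formula gives
\[
 |\Gamma(1+s)z^{-1-s}|\asymp(1+|t|)^{1/2}|\beta|^{-1-\sigma}.
\]
In this range $x^{1/100}\le|\beta|^{-1}\le x$. Integrating over $\beta$ and using \eqref{eq:K1}, we obtain
\begin{equation}\label{eq:K1b}
 \frac{\varphi(m)}{\sqrt m}(1+|t|)^{1/2}\min(x^\sigma,x^{\sigma/100})K_1\ll K .
\end{equation}

Some prime $p\in(Y/2,Y]$ has $|h(p)|\le1/2$, and then $1/2\le|f(p)|p^{-\sigma}\le3/2$. Since $f\in\cM$, this forces $|f(p)|\ge1$, and hence $x^\sigma\gg1$. It now follows from \eqref{eq:K1b} that $|\sigma|\ll\log K/\log x$, that $K_1\ll K$, and that $m/\varphi(m)\ll\log K$.

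It remains to remove the weight $\rho$. We have $\sum_{\varpi\le Z}|h(\varpi)|\le4K_1$, so by multiplicativity
\[
 \sum_{d\le Z}|h(d)|\sum_{p\mid d,\ p>8K_1}\frac1p\le\frac{B(Z)}2 .
\]
Thus at least half of $B(Z)$ comes from those $d$ for which the inner sum is at most $1$. For these $d$, Mertens' theorem gives $d/\varphi(d)\ll\log K$. Hence $B(Z)\ll K_1(\log K)^2$, and \eqref{eq:single1} follows from \eqref{eq:K1b}.

\subsection*{Step 3: the remainder}
Let
\[
 r(n)=n^s\sum_{d\mid n,\ d>Z}h(d)\chi(n/d),
\]
which is the difference appearing in \eqref{eq:single2}. By \eqref{eq:single1}, \eqref{eq:upper} and partial summation, $\cN_r(x)\lesssim1$. If $\ell\nmid n$ and $\ell n\le x$, then
\[
 r(\ell n)=\chi(\ell)\ell^sr(n)+h(\ell)(\ell n)^s\sum_{d\mid n,\ d>Z/\ell}h(d)\chi(n/d).
\]
The last sum has modulus at most $|f(n)n^{-s}|+B(Z)\lesssim1$. So \eqref{eq:elliott} gives, for $Z\le y\le x$,
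\[
 \sum_{\sqrt Z/2<\ell\le\sqrt Z}\bigl|S_r(y,\alpha)-\chi(\ell)\ell^{1+s}S_r(y/\ell,\ell\alpha)\bigr|\lesssim y .
\]
Let $\nu(y)$ be the supremum of $|S_r(y',\alpha)|/y'$ over $y'\le y$ and all $\alpha$. Then $\nu(Z)=0$, and we have just shown that $\nu(y)\lesssim\nu(2y/\sqrt Z)+Z^{-1/2}$. After $O_A(1)$ iterations we get $\nu(x)\lesssim Z^{-1/2}$. By \eqref{eq:basic}, $\sum_{n\le x}|r(n)|^2\lesssim xZ^{-1/2}$, which proves \eqref{eq:single2}.\qed

\section{Proof of Theorem \ref{thm:integer}}\label{sec:integer}

\subsection*{Step 1: removing the twist}
Let $\Omega$ be the set of numbers $k\zeta$ with $k\in\Z$ and $\zeta^{\varphi(m)}=1$. Its elements are $\gg1/m$ apart. Let $Y/4\le z\le Y/2$. By \eqref{eq:start} and Ingham's theorem, some prime $p\in[z,z+z^{2/3}]$ satisfies $z^s=f(p)\overline\chi(p)+\tO(Y^{-1/3})$. So $z^s$ lies within $\tO(Y^{-1/3})$ of a point of $\Omega$, and by continuity this point does not depend on $z$. Hence $v^s=1+\tO(Y^{-1/3})$ for all $1\le v\le2$, which forces $|s|\lesssim Y^{-1/3}$.

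Every $p\le Y$ with $f(p)\ne\chi(p)$ now contributes $\gg1/m$ to \eqref{eq:start}. So there are $\tO(1)$ such primes, and \eqref{eq:start} holds with $s=0$. By the Siegel--Walfisz theorem, every reduced class modulo $m$ contains a prime with $f(p)=\chi(p)$. Thus $\chi$ is real.

From now on $s=0$, so $h$ is integer-valued, and Section~\ref{sec:single} gives $B(Z)\ll K(\log K)^3$. If $d\le x$ and $h(d)\ne0$, then $d$ has at most $B(Z)+1/c$ distinct prime factors, and so
\begin{equation}\label{eq:rho}
 \rho(d)\gg(\log K)^{-2}.
\end{equation}
Call a prime $\ell\le Z$ \emph{good} if $h(\ell)=0$ and $\ell\nmid m$. All but $\tO(1)$ of the primes up to $Z$ are good.

Put $y_1=x/L_0^{11}$. We shall prove that
\begin{equation}\label{eq:induct}
 B(y)\le(\log x)^{A+3}
\end{equation}
for $Z\le y\le y_1$. This holds at $y=Z$. In Steps 2--4 we assume it for some $y\in[Z,y_1]$ and deduce it for $2y$. All constants in these steps are independent of $y$.

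\subsection*{Step 2: the remainder is sparse}
Put $r=r_y=f-\chi*(h\1_{[1,y]})$. This function is integer-valued and vanishes on $[1,y]$. By \eqref{eq:upper} and \eqref{eq:induct}, $\cN_r(x)\lesssim1$. Moreover
\begin{equation}\label{eq:dilate}
 r(\ell n)=\chi(\ell)r(n)=\pm r(n)\qquad(\ell\text{ good},\ \ell\nmid n).
\end{equation}
If $z\le x$ and $M_r(z)>L_0$, then Lemma~\ref{lem:div} and \eqref{eq:dilate} give a good prime $\ell$ with $M_r(z/\ell)\ge M_r(z)\ell^{-5/4}$. We repeat this until we reach a point $z'$ with $0<M_r(z')\le L_0$. Necessarily $z'>y$. Therefore
\begin{equation}\label{eq:descent}
 M_r(z)\le L_0(z/y)^{5/4}\qquad(y\le z\le x).
\end{equation}
In particular the restriction $b$ of $r$ to $[1,yL_0^{11}]$ satisfies
\begin{equation}\label{eq:b}
 \|\widehat b\|_1\lesssim1,\qquad\|\widehat b\|_2\le L_0^8 .
\end{equation}

\subsection*{Step 3: there are few new prime powers}
For each prime that has a power $\varpi\in(y,yL_0]$ with $h(\varpi)\ne0$, take the least such power. Let $\mathcal P$ be the resulting set. For $\varpi\in\mathcal P$ we have $r(\varpi)=h(\varpi)\ne0$.

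Let $N=\lfloor L_0^{10}\rfloor$. By \eqref{eq:dilate}, $r(k\varpi)\ne0$ for $\gg N/\log N$ values of $k\le N$. Applying \eqref{eq:basic} to the sequence $(r(k\varpi))_{k\le N}$, we find $\theta_\varpi$ with
\[
 1\lesssim\frac1N\Bigl|\sum_{k\le N}r(k\varpi)e(k\theta_\varpi)\Bigr|\le\int_0^1|\widehat b|\,\phi_\varpi,
 \qquad\phi_\varpi(\alpha)=\frac1N\Bigl|\sum_{k\le N}e\bigl(k(\theta_\varpi-\varpi\alpha)\bigr)\Bigr| .
\]
Distinct $\varpi,\varpi'\in\mathcal P$ are coprime and exceed $N$. So the sums $k\varpi+k'\varpi'$ with $k,k'\le N$ are distinct, and $\|\phi_\varpi\phi_{\varpi'}\|_2=1/N$.

Any numbers $\phi_i\in[0,1]$ satisfy $\sum_i\phi_i\le1+\sum_{i<i'}\phi_i\phi_{i'}$, because both sides are affine in each variable and the inequality holds when every $\phi_i$ is $0$ or $1$. Summing over any $j\le L_0$ elements of $\mathcal P$, and using Cauchy--Schwarz and \eqref{eq:b}, we get
\[
 j\lesssim\|\widehat b\|_1+j^2\|\widehat b\|_2/N\lesssim1 .
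\]
Since $L_0$ exceeds every fixed power of $\log x$, it follows that $|\mathcal P|\lesssim1$. Each prime has $O(\log x)$ powers up to $x$, and $|h(\varpi)|\le2\cN_f(x)$. Hence $\sum_{y<\varpi\le yL_0}|h(\varpi)|\lesssim1$.

Now factor any $d\le yL_0$ into pairwise coprime prime powers, and repeatedly merge two factors whose product is at most $y$. Since $d<y^2$, at most three factors remain, and each is a prime power or is at most $y$. By multiplicativity,
\begin{equation}\label{eq:weak}
 B(yL_0)\le\Bigl(B(y)+\sum_{y<\varpi\le yL_0}|h(\varpi)|\Bigr)^3\lesssim1 .
\end{equation}

\subsection*{Step 4: closing the induction}
For the weight $w=\1_{[1,X]}$ we have $V=2$ and
\begin{equation}\label{eq:I}
 I(\beta)\gg\log(2\beta X)\qquad(\beta\ge1/X).
\end{equation}
Apply Proposition~\ref{prop:arcs} to $h\1_{[1,X]}$ with this weight and
\[
 X=yL_0,\quad\eta=L_0^{-1/2},\quad J=L_0^{1/10},\quad\cD=\{d\le2y:h(d)\ne0\}.
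\]
Here $G=S_f(X,\cdot)$, so $\|G\|_1\ll K(\log x)^2$. By \eqref{eq:weak} we have $|\cD|\lesssim1$, and both the last term of \eqref{eq:arcs} and the sums over $j>J$ are $o(1)$. For $d\in\cD$ we have $|h(d)|\ge1$ and $\eta/(mdJ)\ge1/X$. Using \eqref{eq:rho} and \eqref{eq:I}, we obtain
\[
 B(2y)\ll K(\log K)^2(\log x)^2=o\bigl((\log x)^{A+3}\bigr).
\]
This completes the induction.

\subsection*{Step 5: conclusion}
We now have \eqref{eq:descent} for every $y\in[Z,y_1]$. With $y=x/L$ and $z=x$, it shows that \eqref{eq:int1} has at most $L_0L^{5/4}\le L^2$ exceptions.

Finally, apply Proposition~\ref{prop:arcs} to $h\1_{[1,y_1]}$ with $X=x$, $w=\1_{[1,x]}$ and
\[
 \eta=L_0^{-20},\qquad J=L_0,\qquad\cD=\{d\le x/L:h(d)\ne0\}.
\]
The last term of \eqref{eq:arcs} and the sums over $j>J$ are again $o(1)$. This time $G=S_f(x,\cdot)-S_{r_{y_1}}(x,\cdot)$, and $E$ has measure $\lesssim L_0^{-19}$. By \eqref{eq:b} and Cauchy--Schwarz, $\int_E|G|\le K\log x+o(1)$. Since $L_0=L^{o(1)}$, the bound \eqref{eq:I} gives $I(\eta/(mdJ))\gg\log(x/d)$ for $d\in\cD$. Together with \eqref{eq:rho} and $m/\varphi(m)\ll\log K$, this proves \eqref{eq:int2}.\qed

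\section{Completion of the proofs of Theorems \ref{thm:main} and \ref{thm:class}}\label{sec:end}

In this section constants may depend on $f$.

\begin{lemma}\label{lem:nit}
Fix $t\in\R$ and let $T(\alpha)=\sum_{n\le x}n^{it}e(n\alpha)$. Then $T(\alpha)\ll_t\|\alpha\|^{-1}$ and $\|T\|_1=\lambda(t)\log x+O_t(1)$.
\end{lemma}

\begin{proof}
For $|\alpha|\le1/x$ the trivial bound suffices, so let $1/x\le|\alpha|\le1/2$. If $\phi'$ is monotone and $|\phi'|\le3/4$ on an interval, then the sum and the integral of $e(\phi)$ over that interval differ by $O(1)$ \cite[Lemma 4.8]{Titchmarsh}. Applying this for $u\ge1+|t|$ gives $T(\alpha)=\int_0^xu^{it}e(u\alpha)\,du+O_t(1)$. Moving the contour to the vertical half-lines from $0$ and from $x$, we get
\[
 T(\alpha)=\frac{\Gamma(1+it)}{(-2\pi i\alpha)^{1+it}}+\frac{x^{it}e(x\alpha)}{2\pi i\alpha}+O_t\Bigl(1+\frac1{x\alpha^2}\Bigr).
\]
This proves the pointwise bound, and the error term has integral $O_t(1)$. With $\alpha=\pm v/x$, the main terms contribute
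\[
 \frac1{2\pi}\sum_\pm\int_1^{x/2}\Bigl||\Gamma(1+it)|e^{\mp\pi t/2}+e\Bigl(\pm v+\frac{t\log v}{2\pi}+\theta_\pm\Bigr)\Bigr|\frac{dv}v
\]
for certain real $\theta_\pm$. On each interval $[k,k+1]$ we may replace $\log v$ by $\log k$ and $1/v$ by $1/k$, with error $O_t(k^{-2})$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Lemma~\ref{lem:thin} shows that (a) implies (b).

Suppose that (b) holds along a sequence $x_j$. Theorem~\ref{thm:single}, with $K$ constant, gives $\chi_j,s_j,h_j$ such that the conductors, the numbers $|s_j|$ and the sums $\sum_{d\le x_j^c}|h_j(d)|$ are bounded, and $\re s_j\to0$. After passing to a subsequence, we may assume that $\chi_j=\chi$ and $s_j\to it$. Then $h_j$ converges pointwise to the function $h$ defined by $f(n)=n^{it}(\chi*h)(n)$. Fatou's lemma gives (c).

Suppose that (c) holds. Then $|f(p)|\to1$, so $\log2M_f(x)\gg\log x$. Thus (a) will follow from \eqref{eq:limit}. We prove \eqref{eq:limit} for every $h\in\ell^1$, multiplicative or not. Let $\mathfrak S(h)$ denote the sum over $q$ in that formula.

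First let $h$ have finite support, so that $\chi*h$ is periodic. The mean value of $\1_{d\mid n}\chi(n/d)e(n\alpha)$ vanishes unless $d\alpha$ has exact denominator $m$. In that case $\alpha=a/(mq)$ in lowest terms with $q\mid d$, and the mean value is $\mathfrak g\,\overline\chi(ad/q)/(md)$. With $H$ as in Section~\ref{sec:arcs}, Fourier inversion gives
\[
 S_f(x,\alpha)=\sum_q\ \sum_{\substack{a\bmod mq\\(a,mq)=1}}\frac{\mathfrak g\,\overline\chi(a)H(q)}{mq}\,T\Bigl(\alpha-\frac a{mq}\Bigr).
\]
This is a finite sum, and each translate of $T$ is bounded away from its own centre. Hence $\cN_f(x)=\mathfrak S(h)\lambda(t)\log x+O(1)$ by Lemma~\ref{lem:nit}.

For general $h$, truncation at $D$ changes $\cN_f(x)$ by $O(\log x\sum_{d>D}|h(d)|)$. Also $\mathfrak S$ is a seminorm, and $\mathfrak S(h)\le\sqrt m\sum_d|h(d)|$ because $\varphi(mq)\le m\varphi(q)$. Letting $x\to\infty$ and then $D\to\infty$ proves \eqref{eq:limit}.
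\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f$ is non-zero on at most two primes, then $\cN_f(x)\le M_f(x)^{1/2}\ll\log x$. If $f(n)=\chi(n)n^{it}$, then $\cN_f(x)\ll\log x$ by Lemma~\ref{lem:nit}, since $\chi$ is periodic.

Conversely, suppose that $f$ is non-zero on three primes and that $\cN_f(x)\ll\log x$ along a sequence. Lemma~\ref{lem:three} gives $\log3M_f(x)\gg(\log x)^{1/3}$ along the same sequence. So condition (b) of Theorem~\ref{thm:class} holds, and hence so does (c). With $g(n)=f(n)n^{-it}$, complete multiplicativity gives
\[
 h(p^k)=g(p)^{k-1}\bigl(g(p)-\chi(p)\bigr)\qquad(k\ge1).
\]
If $|g(p)|=1$, summability over $k$ forces $g(p)=\chi(p)$. If $g(p)=0\ne\chi(p)$, then $|h(p)|=1$, so there are only finitely many such primes. Therefore $g$ is a character induced by $\chi$.
\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

\subsection*{The growth rate}
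Let $\psi(x)\to\infty$. Choose an infinite set of primes so thin that its counting function $k(x)$ satisfies $2^{k(x)}\le\min(\psi(x),\log x)$ for large $x$, and let $f$ be the indicator function of the integers divisible by none of them. By \eqref{eq:upper}, $\cN_f(x)\ll\psi(x)\log x$. So $\log x$ cannot be replaced by a function of faster growth in Theorem~\ref{thm:main}.

\subsection*{The size of the support}
The indicator function of $\{2^a3^b\}$ has $M_f(x)\asymp(\log x)^2$ and $\cN_f(x)\ll\log x$. So $L(x)$ cannot be replaced by $o((\log x)^2)$ in Theorems~\ref{thm:class} and~\ref{thm:single}. Some exceptional set is also needed in \eqref{eq:int1}: changing the constant function $1$ to $-1$ at any $(\log x)^2$ primes in $(x/2,x]$ changes the norm by $O(\log x)$.

\subsection*{All scales are needed in condition (a)}
By the Green--Tao theorem \cite{GT}, we can choose successively progressions $P_j\subset(x_j/2,x_j]$ of primes, each as long as we please in terms of the earlier ones. Let $f$ be the indicator function of the squarefree products of all these primes. Its support in $[1,x_j]$ consists of $P_j$ and of products of primes from $P_1,\dots,P_{j-1}$. If the lengths grow quickly enough, then $\cN_f(x_j)\ll\log M_f(x_j)$. But $f(p^2)=0$ for every $p$, so condition (c) fails.

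\subsection*{The dependence on $K$}
Let $f(n)=\chi(n)n^{it}$ with $\chi$ primitive of prime conductor $m$. Since $\lambda(t)\asymp(1+|t|)^{1/2}$, formula \eqref{eq:limit} shows that \eqref{eq:hyp} holds for large $x$ with $K\asymp\sqrt{m(1+|t|)}$. Thus \eqref{eq:single1}, like \eqref{eq:int2}, is best possible apart from the factor $(\log K)^3$.

\end{document}
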